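\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{indentfirst}
\usepackage{hyperref}
\usepackage[numbers,sort&compress]{natbib}

\newcommand{\da}{{\dot\alpha}}
\newcommand{\db}{{\dot\beta}}
\newcommand{\bpsi}{\bar\psi}
\newcommand{\cO}{{\cal O}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cX}{{\cal X}}
\newcommand{\cY}{{\cal Y}}

\begin{document}

\begin{titlepage}
\begin{center}
{\Large\bf Essential Couplings of the Wess-Zumino Model on Bosonic-Fermionic Noncommutative Superspace\\[2mm] to All Orders}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{16mm}
\centerline{\bf Abstract}
\vspace{6mm}

We give in closed form a Wess-Zumino action on the Bosonic-Fermionic noncommutative (BFNC) superspace that is renormalizable, up to local field redefinitions, at all loops and at all orders of the BFNC parameters $\Lambda$. It consists of the star-product action and fourteen $1/2$ supersymmetric structures, and this list is the same at every order. We prove that no combination of the structures can be removed by a field redefinition. They carry $27$, $86$, $96$ and $30$ couplings at orders $\Lambda^2$, $\Lambda^4$, $\Lambda^6$ and $\Lambda^8$, or $17$, $31$, $21$ and $4$ in the massless model. Earlier renormalizable actions were written out only through order $\Lambda^4$, and had about two hundred terms at order $\Lambda^2$ alone. We also show that one component of the antichiral star vertex is not renormalized at any loop order, and that the star-product action by itself has a one-loop divergence which no field redefinition can absorb.

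\vskip 20pt
\noindent{\bf PACS Number(s)}: 12.60.Jv, 11.30.Pb, 11.10.Nx, 11.10.Gh
\end{titlepage}

\tableofcontents
\newpage

\section{Introduction}

Constant backgrounds in string theory deform the algebra of coordinates. A $B$ field makes spacetime noncommutative~\cite{SW}, and a graviphoton makes superspace non-anticommutative (NAC)~\cite{Seiberg}. A gravitino background gives the Bosonic-Fermionic noncommutative (BFNC) superspace~\cite{BGN}, on which $[y^k,\theta^\alpha]=i\Lambda^{k\alpha}$ with eight Grassmann parameters $\Lambda^{k\alpha}$. In each case the deformation parameter has negative mass dimension, so one has to ask how many new couplings the quantum theory needs.

For the NAC Wess-Zumino model the answer is small. A few extra terms make it renormalizable at two loops~\cite{GPR} and at all loops~\cite{BF,Rom}. Berenstein and Rey~\cite{BR} explained this by a noncanonical assignment of dimensions under which the deformation is marginal. Jack, Jones and Purdy~\cite{JJP} found that the nine couplings of the general action collapse to three when the auxiliary fields are eliminated.

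The known BFNC actions are far larger. Miao and Wang~\cite{MW1} constructed a one-loop renormalizable action at order $\Lambda^2$ from $74$ invariant bases. They then enlarged it to $89$ bases, about two hundred terms, to reach all loops at the same order~\cite{MW2}. Wang~\cite{Wang} gave a procedure for listing all terms allowed by two $U(1)$ symmetries at any order of $\Lambda$, and carried it out through $\Lambda^4$. At order $\Lambda^2$ his action has $67$ coefficients, each of which is a combination of several tensors built from $\Lambda$. To our knowledge the orders $\Lambda^6$ and $\Lambda^8$ have not been written down, and the number of physically distinct couplings is not known at any order. The planar equivalence theorem for twisted superspaces~\cite{CT} does not settle these questions, because nonplanar graphs are not suppressed in a model with one superfield.

In this paper we answer both questions. We show that the action
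\begin{equation}\label{intro}
\cS_{\rm NC}+\int d^4x\,\big(Q^2O_N+P_N\big)
\end{equation}
is renormalizable at all loops and all orders of $\Lambda$. Here $\cS_{\rm NC}$ is the star-product action, and $O_N$ and $P_N$ are the fourteen structures of eqs.~(\ref{ON}) and (\ref{PN}). Renormalizability is meant in the sense of refs.~\cite{GW,Anselmi}: divergences are absorbed by the couplings and by local, possibly nonlinear, field redefinitions. Such redefinitions do not change on-shell amplitudes~\cite{CP}, and ours preserve the $1/2$ supersymmetry off shell. We prove that the couplings in eq.~(\ref{intro}) are essential, meaning that no further redefinition can remove any combination of them. There are $27$ of them at order $\Lambda^2$ and $239$ in total.

Sections~\ref{sec:WZ} and \ref{sec:def} fix the conventions and introduce a weight under which the BFNC deformation is marginal. Section~\ref{sec:ct} determines the general form of the counterterms. Section~\ref{sec:main} contains the reduction to fourteen structures, their independence, the counting, and the renormalizable action. Section~\ref{sec:end} concludes. Two algebraic calculations are placed in the appendices.

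\section{$1/2$ Supersymmetry and Wess-Zumino Model}\label{sec:WZ}

\subsection{Component Fields and Supersymmetry Transformation}

The chiral superfield $\Phi$ has components $A,\psi_\alpha,F$, and the antichiral superfield $\Phi^+$ has components $a\equiv A^*$, $\bpsi_\da$, $\bar F\equiv F^*$~\cite{WB}. As usual on a deformed superspace, the two multiplets are independent. We normalize $\partial_{\alpha\da}$ so that its determinant is $\square$, and write
\begin{equation}
\psi^1=\psi_2,\qquad \psi^2=-\psi_1,\qquad x\wedge y=x_{\dot1}y_{\dot2}-x_{\dot2}y_{\dot1},\qquad(\partial a)^2=\partial^ka\,\partial_ka .
\end{equation}
The product $\wedge$ is symmetric on anticommuting spinors. Lorentz representations are labelled by their spins $(j,\bar\jmath)$. The symbol $\cong$ denotes equality up to a total derivative.

After constant rescalings of the spinors, the supercharges $Q_\alpha$ act as the odd derivations
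\begin{equation}\label{Q}
\begin{aligned}
Q_\alpha A&=\psi_\alpha,& Q_\alpha\psi^\beta&=\delta_\alpha^\beta F,& Q_\alpha F&=0,\\
Q_\alpha a&=0,& Q_\alpha\bpsi_\da&=\partial_{\alpha\da}a,& Q_\alpha\bar F&=\partial_{\alpha\dot2}\bpsi_{\dot1}-\partial_{\alpha\dot1}\bpsi_{\dot2}.
\end{aligned}
\end{equation}
They anticommute with each other. With $Q^2\equiv Q_1Q_2$ we have $Q^2A=F$ and $Q^2\bar F=\square a$. We split $\partial\psi$ into its parts of spin $(1,\frac12)$ and $(0,\frac12)$,
\begin{equation}
\Psi_{\alpha\beta\da}=\tfrac12(\partial_{\alpha\da}\psi_\beta+\partial_{\beta\da}\psi_\alpha),\qquad \zeta_\da=\partial_{\alpha\da}\psi^\alpha .
\end{equation}

\subsection{Wess-Zumino Model}

The superpotentials are $\frac m2\Phi^2+\frac g3\Phi^3$ and $\frac{\bar m}2(\Phi^+)^2+\frac{\bar g}3(\Phi^+)^3$, with $g\bar g\ne0$. The model of ref.~\cite{MW1} is the case $\bar m=m$, $\bar g=g$. The shifts $A\to A-m/2g$ and $a\to a-\bar m/2\bar g$ trade the mass terms for linear terms with coefficients $f=-m^2/4g$ and $\bar f=-\bar m^2/4\bar g$. We define
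\begin{equation}
W(A)=fA+\frac g3A^3,\qquad \varphi(a)=-(\bar f+\bar ga^2).
\end{equation}
The undeformed action is $\cS_0=\int d^4x\,{\cal L}_0$ with
\begin{equation}\label{L0}
\begin{aligned}
{\cal L}_0&=Q^2\big(A\bar F+W\big)-\varphi\bar F+\tfrac12\varphi'\,\bpsi\wedge\bpsi\\
&\cong \bar F(F-\varphi)+A\square a-\zeta\wedge\bpsi+W'F+W''\psi_1\psi_2+\tfrac12\varphi'\,\bpsi\wedge\bpsi .
\end{aligned}
\end{equation}
We shall use five of its field equations,
\begin{equation}\label{eom}
\begin{gathered}
F=\varphi,\qquad \bar F=-W',\qquad \zeta=\varphi'\bpsi,\\
\square a=-2g(AF+\psi_1\psi_2),\qquad \square A=\varphi'\bar F-\tfrac12\varphi''\,\bpsi\wedge\bpsi .
\end{gathered}
\end{equation}

\section{Deformed Action and Its Gradings}\label{sec:def}

\subsection{Deformed Wess-Zumino Model}

The BFNC $\star$-product is generated by $\exp[\frac i2\Lambda^{k\alpha}(\partial_k\otimes\partial_\alpha-\partial_\alpha\otimes\partial_k)]$, where $\partial_k=\partial/\partial y^k$ and $\partial_\alpha=\partial/\partial\theta^\alpha$ in chiral coordinates. It leaves the integral of a product of two superfields unchanged, so the shifts above do not affect the $\Lambda$-dependent terms. With the spinor normalization of ref.~\cite{MW1}, and with $\Lambda^{kl}=\epsilon^{\alpha\beta}\Lambda^k{}_\beta\Lambda^l{}_\alpha$, the deformed action found there is
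\begin{align}\label{SNC}
\cS_{\rm NC}=\cS_0&+g\int d^4x\Big\{-\tfrac14\Lambda^{kl}\partial_k\partial_lA\,F^2+\tfrac12\Lambda^{k\alpha}\Lambda^{l\beta}\partial_k\psi_\beta\partial_l\psi_\alpha F\nonumber\\
&\hspace{28mm}+\tfrac1{48}\Lambda^{kl}\Lambda^{no}F\,\partial_k\partial_lF\,\partial_n\partial_oF\Big\}\nonumber\\
&+\bar g\int d^4x\Big\{-\tfrac16\Lambda^{kl}a\,\square a\,\partial_k\partial_la+\tfrac16\Lambda^{no}a\,\partial_k\partial_na\,\partial^k\partial_oa\nonumber\\
&\hspace{28mm}+\tfrac13(\sigma^{kl})_\alpha{}^\beta\Lambda^{n\alpha}\Lambda^o{}_\beta\,a\,\partial_k\partial_na\,\partial_l\partial_oa\Big\}.
\end{align}
The first bracket is the $\theta^2$ component of a chiral superfield, so it is $Q^2$ of a local expression. The second bracket contains only $a$.

\subsection{Dimension and Weight}

Besides the mass dimension we use the weight $w=\dim+\frac32R$, where $\Phi$ has $R$-charge $2/3$. The values are listed in Table~\ref{tab:w}. This is the BFNC counterpart of the reassignment of dimensions in ref.~\cite{BR}.

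\begin{table}[ht]
\centering
\begin{tabular}{c|cccccc|cc|cccc}
 & $a$ & $F$ & $\psi$ & $A$ & $\bpsi$ & $\bar F$ & $\partial$ & $Q$ & $\Lambda$ & $\bar f$ & $f$ & $g,\bar g$\\ \hline
$\dim$ & $1$ & $2$ & $3/2$ & $1$ & $3/2$ & $2$ & $1$ & $1/2$ & $-3/2$ & $2$ & $2$ & $0$\\
$w$ & $0$ & $0$ & $1$ & $2$ & $2$ & $4$ & $1$ & $-1$ & $0$ & $0$ & $4$ & $0$
\end{tabular}
\caption{Dimensions and weights.}\label{tab:w}
\end{table}

Every term of the Lagrangian in eq.~(\ref{SNC}) has dimension $4$ and weight $4$. Since $\Lambda$ has weight zero, a bound on the weight holds uniformly at all orders of $\Lambda$.

\subsection{A Class of Actions}

Consider Lorentz scalar polynomials in the fields, their derivatives, $f$, $\bar f$ and $\Lambda$, which are even in $\Lambda$ and even in the spinor fields. Let $\cO$ be the space of integrals of such polynomials with dimension $3$ and weight $6$. Let $\cP$ be the space of integrals of those with dimension $4$ and weight $4$ that contain only $a$, $\bar f$, $\Lambda$ and derivatives. Each term in $\cP$ has exactly four derivatives. We define
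\begin{equation}\label{class}
\cC=\cS_0+Q^2\cO+\cP .
\end{equation}
All actions in $\cC$ are $1/2$ supersymmetric, and $\cS_{\rm NC}$ is one of them.

\section{Counterterms and Field Redefinitions}\label{sec:ct}

\subsection{General Form of Counterterms}\label{sec:exact}

We use analytic regularization: $1/p^2$ is replaced on every line by $\mu^{2\epsilon}/(p^2)^{1+\epsilon}$, and the poles in $\epsilon$ are subtracted minimally. Spacetime stays four-dimensional and there are no power divergences. From general renormalization theory~\cite{Speer,CK,DFKR} we take the following fact. Once its subdivergences are subtracted, a one-particle irreducible (1PI) graph has an ultraviolet pole part that is a polynomial of the canonical dimension in the external momenta and the masses, and that does not depend on the infrared regulator. In particular, mass terms may be treated as vertices, so the shifts of $A$ and $a$ do not affect the calculation of counterterms.

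Let $\cS\in\cC$. We take $\int Q^2(A\bar F)$ as the free action, and all remaining terms as $Q$-invariant vertices. We now show that \emph{every counterterm of $\cS$ belongs to $Q^2\cO$}. The link between $Q$-exactness and non-renormalization is known from the undeformed model~\cite{FK}.

{\em Step 1}: Let $G$ be the regulated scalar propagator, and put
\begin{equation}
{\cal D}'=\int d^4x\,d^4y\;G(x-y)\frac{\delta}{\delta F(x)}\frac{\delta}{\delta a(y)},\qquad {\cal D}=\{Q_1,[Q_2,{\cal D}']\}.
\end{equation}
By eq.~(\ref{Q}), graded commutation with $Q$ acts, up to signs and indices, as
\[
\frac{\delta}{\delta F}\to\frac{\delta}{\delta\psi}\to\frac{\delta}{\delta A}\to0,\qquad
\frac{\delta}{\delta a}\to\partial\frac{\delta}{\delta\bpsi}\to\square\frac{\delta}{\delta\bar F}\to0 .
\]
Hence ${\cal D}$ is a $Q$-invariant sum of contractions $\langle Aa\rangle$, $\langle\psi\bpsi\rangle$ and $\langle F\bar F\rangle$, the first of which is $\pm G$. Invariance under $Q$ fixes the other two in terms of the first. Therefore ${\cal D}$ is, up to a constant, the Wick contraction operator of the free theory.

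{\em Step 2}: Regard a 1PI graph $\Gamma$ as a functional of the external fields, summed over the component fields on its lines. Mark one line, and let $\Gamma'$ be the graph with ${\cal D}'$ in place of ${\cal D}$ on that line. All vertices and all other lines are $Q$-invariant, so $\Gamma=Q^2\Gamma'$.

{\em Step 3}: Denote the counterterm of a graph $\gamma$ by $C(\gamma)$, and use induction on the number of loops. For a proper subgraph containing the marked line we have $C(\gamma)=Q^2C(\gamma')$. For any other subgraph $C(\gamma)$ is $Q$-invariant. Thus the relation $\Gamma=Q^2\Gamma'$ survives the subtraction of subdivergences. Taking the pole part commutes with $Q$, so
\begin{equation}
C(\Gamma)=Q^2C(\Gamma').
\end{equation}
The functional $C(\Gamma')$ is local and polynomial, because $\Gamma'$ is an ordinary Feynman graph with a scalar propagator on the marked line.

{\em Step 4}: The vertices and propagators conserve the $R$-charge, so $C(\Gamma)$ has weight $4$ as well as dimension $4$. It is a Lorentz scalar and is even in $\Lambda$. Hence $C(\Gamma')$ can be taken in $\cO$.

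It follows that the class $\cC$ is closed under renormalization.

\subsection{Supersymmetric Field Redefinitions}\label{sec:redef}

An infinitesimal local redefinition is a vector field on the space of fields. We use two kinds.

The first kind is $\hat\cX=\{Q_1,[Q_2,\cX]\}$, where $\cX$ is an even, Lorentz invariant, local polynomial vector field of dimension $-1$ and weight $2$, even in $\Lambda$. It commutes with $Q_\alpha$, and for every $Q$-invariant functional $\cS$,
\begin{equation}\label{hatX}
\hat\cX\cS=Q^2(\cX\cS).
\end{equation}

The second kind is $\delta\bar F=K$, with all other fields fixed, where $K$ is a four-derivative scalar of dimension $2$ built from $a$, $\bar f$ and an even power of $\Lambda$. It commutes with $Q_\alpha$, because $K$ is invariant and $\bar F$ does not appear on the right-hand sides of eq.~(\ref{Q}). It annihilates $\cP$, and
\begin{equation}\label{second}
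\delta\cS_0=\int d^4x\,(F-\varphi)K=\int d^4x\,\big[Q^2(AK)-\varphi K\big].
\end{equation}

We call sums of these two kinds admissible. An admissible vector field maps both $\cC$ and $Q^2\cO+\cP$ into $Q^2\cO+\cP$. Its exponential therefore preserves $\cC$.

\section{Main Result}\label{sec:main}

\subsection{Fourteen Structures}

We define
\begin{align}
O_N={}&h_1A^3+h_2\,fA+h_3\,A\,\bpsi\wedge\bpsi+h_4\,A^2(\partial a)^2\nonumber\\
&+t_1^{kl}A^2\partial_ka\,\partial_la+t_2^{kl}A^2\partial_k\partial_la+t_3^{kl}A\,\partial_k\partial_lA+t_4^{\alpha\beta\da\db}A\,\Psi_{\alpha\beta\da}\bpsi_\db\nonumber\\
&+u^{\alpha\beta}A\,\Psi_{\alpha\beta}\wedge\bpsi+c_1^{\alpha\beta\gamma\delta}A\,\Psi_{\alpha\beta}\wedge\Psi_{\gamma\delta},\label{ON}\\[2mm]
P_N={}&h_5\big((\partial a)^2\big)^2+t_5^{kl}\partial_ka\,\partial_la\,(\partial a)^2+(c_2+c_3)^{kmln}\partial_k\partial_la\,\partial_ma\,\partial_na .\label{PN}
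\end{align}
The $h_i$ are scalars, the $t_i$ have spin $(1,1)$, $u$ has spin $(1,0)$, $c_1$ and $c_2$ have spin $(2,0)$, and $c_3$ has spin $(0,2)$. Thus $t_i^{kl}$ is symmetric and traceless, and $c_2$, $c_3$ are the two chiral halves of a Weyl tensor.

At order $\Lambda^{2n}$ each coefficient is a sum of terms
\begin{equation}\label{coef}
\lambda\;{\cal T}(\Lambda)\;\bar f^{\,j}a^{d-2j},\qquad 0\le 2j\le d .
\end{equation}
Here $\lambda$ is a dimensionless coupling, and ${\cal T}$ runs over the irreducible tensors of degree $2n$ in $\Lambda$ with the required spin (Appendix~\ref{app:L}). The degree $d$ is fixed by dimensional analysis:
\begin{equation}\label{degrees}
\begin{array}{c|c|c|c|c|c}
 & h_1,\,h_2 & h_3,\,t_3 & t_2,\,t_4,\,u & h_4,\,t_1,\,c_1,\,c_2,\,c_3 & h_5,\,t_5\\ \hline
d & 3n & 3n-1 & 3n-2 & 3n-3 & 3n-4
\end{array}
\end{equation}
A structure with $d<0$ is absent. At $n=0$ only constant $h_1$ and $h_2$ remain, and they shift $g$ and $f$. We write
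\begin{equation}
I[\lambda]=\int d^4x\,\big(Q^2O_N+P_N\big).
\end{equation}

\subsection{Reduction to the Fourteen Structures}\label{sec:red}

We show that \emph{every element of $Q^2\cO+\cP$ equals $I[\lambda]+\cY\cS_0$ for some couplings $\lambda$ and some admissible vector field $\cY$}.

For densities of elements of $\cO$, write $O\approx O'$ if they differ by total derivatives, by $Q$-variations, and by terms that vanish by eq.~(\ref{eom}). The first two kinds of terms drop out of $\int Q^2O$. The third kind integrates to $\cX\cS_0$, and contributes $\hat\cX\cS_0$ by eq.~(\ref{hatX}). So we may work modulo $\approx$. All steps below are Lorentz covariant, and polynomial factors in $a$ are left understood.

{\em Step 1}: Replace $F$ by $\varphi$ and $\bar F$ by $-W'$, now and whenever they reappear. A monomial that contains neither $A$ nor $\psi$ is then built from $a$ and either no $\bpsi$ or two of them. In the first case $Q^2$ annihilates it. In the second case $Q^2$ maps it into $\cP$, which is treated in Step 5.

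{\em Step 2}: In any other monomial, integrate by parts so that one factor $A$ or $\psi$ is undifferentiated. If $Y$ has no undifferentiated $A$, the expansion of $Q_\alpha(A^{k+1}Y)$ gives
\begin{equation}\label{koszul}
A^k\psi_\alpha Y\approx-\frac1{k+1}A^{k+1}Q_\alpha Y .
\end{equation}
This raises the number of undifferentiated $A$'s, which cannot exceed three at weight $6$. After finitely many applications we reach terms $AY$, where $Y$ has weight $4$ and contains no undifferentiated $\psi$.

All remaining spinor factors have weight at least $2$. So $Y$ contains either no spinor, or exactly two spinors of weight $2$. By Table~\ref{tab:w} the possibilities for $Y$ are
\begin{equation}\label{list}
f,\quad A^2,\quad A\,\partial a\,\partial a,\quad A\,\partial\partial a,\quad \partial A\,\partial a,\quad\partial\partial A,\quad \bpsi\bpsi,\quad\partial\psi\,\bpsi,\quad\partial\psi\,\partial\psi,\quad K,
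\end{equation}
where $K$ has four derivatives acting on $a$'s.

{\em Step 3}: We treat the entries without spinors.
\begin{itemize}
\item The first three entries give $h_2$, $h_1$, and $h_4$, $t_1$.
\item The traceless part of $A^2\partial_k\partial_la$ gives $t_2$. For the trace we use eq.~(\ref{eom}), and then $A^2\psi_1\psi_2\approx-\frac13\varphi A^3$ from eq.~(\ref{koszul}). The result is of type $h_1$.
\item The term $A\,\partial A\,\partial a$ reduces to the previous cases by $A\,\partial A=\frac12\partial(A^2)$.
\item The traceless part of $A\,\partial_k\partial_lA$ gives $t_3$. By eq.~(\ref{eom}) the trace gives $h_1$, $h_2$ and $h_3$.
\item By eq.~(\ref{second}), $\int Q^2(AK)$ is an admissible variation of $\cS_0$ plus the element $\int\varphi K$ of $\cP$.
\end{itemize}

{\em Step 4}: In the entries with spinors we decompose $\partial\psi$ into $\Psi$ and $\zeta\approx\varphi'\bpsi$. The product $\bpsi\bpsi$ gives $h_3$. The product $\Psi\bpsi$ has spins $(1,1)$ and $(1,0)$, and gives $t_4$ and $u$. Since $\Psi$ anticommutes,
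\begin{equation}
\Psi\Psi=(2,0)\oplus(1,1)\oplus(0,0).
\end{equation}
The first part gives $c_1$.

To remove the other two parts, note that $A\,Q^2V\approx FV$ for any even $V$. Taking $V=\partial_kA\,\partial_lA$ we obtain
\begin{equation}\label{psipsi}
A\big(\partial_k\psi_1\partial_l\psi_2+\partial_l\psi_1\partial_k\psi_2\big)\approx F\,\partial_kA\,\partial_lA-A\,\partial_kF\,\partial_lA-A\,\partial_kA\,\partial_lF .
\end{equation}
This remains valid after multiplication by a function of $a$. The right-hand side is covered by Step 3 after an integration by parts. In the bracket on the left, the component with $k=l=(1\dot1)$ contains $2\Psi_{11\dot1}\Psi_{12\dot1}$. The trace contains a nonzero multiple of $\Psi_{11}\wedge\Psi_{22}-\Psi_{12}\wedge\Psi_{12}$. So eq.~(\ref{psipsi}) expresses the $(1,1)$ and $(0,0)$ parts of $A\Psi\Psi$ through terms already treated.

{\em Step 5}: By Appendix~\ref{app:P}, an element of $\cP$ is a sum of $\int P_N$, of terms of spin $(2,2)$, and of a term $\int J\,\square a$, where $J$ has two derivatives acting on $a$'s. The terms of spin $(2,2)$ are absent, because no power of $\Lambda$ contains this spin (Appendix~\ref{app:L}). Finally,
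\begin{equation}
J\,\square a=Q^2(J\bar F),\qquad J\bar F\approx-fJ-gA^2J,\qquad Q^2(fJ)=0 .
\end{equation}
Step 3 reduces $A^2J$ to $O_N$ without producing new elements of $\cP$. This completes the reduction.

\subsection{Independence of the Structures}\label{sec:ind}

We show that \emph{if $I[\lambda]$ is of order $\Lambda^{2n}$ with $n\ge1$, and $I[\lambda]=\cX\cS_0$ for a local vector field $\cX$ polynomial in the fields, $f$, $\bar f$ and $\Lambda$, then $\lambda=0$}. The vector field is not assumed to be supersymmetric. The same holds in the massless model $f=\bar f=0$, where $h_2$ is omitted.

We compare the coefficients of each monomial in $\Lambda$. Then $\cX$ can be taken even, of weight $0$ and of dimension $3n$. As $\cS_0$ is Lorentz invariant, different spins can be examined separately. By Table~\ref{tab:w}, $\cX a$ is a polynomial in $a$ and $F$. Likewise $\cX\psi$ is a matrix of such polynomials acting on $\psi$.

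The equation $I[\lambda]=\cX\cS_0$ is an identity for all field configurations. We may therefore test it on those with $\varphi\varphi'\neq0$, where $\psi$ can be used as a Goldstone field for $Q_\alpha$, as in ref.~\cite{IK}.

{\em Step 1}: Eliminate $F$ and $\bar F$ by eq.~(\ref{eom}), and change variables to
\begin{equation}
\vartheta^\alpha=\frac{\psi^\alpha}{\varphi},\qquad B=A+\varphi\,\vartheta^1\vartheta^2,\qquad \chi_\da=\bpsi_\da-\vartheta^\alpha\partial_{\alpha\da}a .
\end{equation}
Then $Q_\alpha\vartheta^\beta=\delta^\beta_\alpha$, while $a$, $B$ and $\chi$ are invariant. Let $\Theta$ and $\tau$ be formed from $\partial\vartheta$ in the same way as $\Psi$ and $\zeta$ are formed from $\partial\psi$. We also put
\begin{equation}
T_{kl}=\partial_k\vartheta^1\partial_l\vartheta^2+\partial_l\vartheta^1\partial_k\vartheta^2,\qquad T=\eta^{kl}T_{kl},\qquad\Omega=-\bar fa-\tfrac13\bar ga^3,
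\end{equation}
so that $\Omega'=\varphi$.

With $\rho_\da=\vartheta^\alpha\partial_{\alpha\da}a$ we have $\zeta=\varphi\tau+\varphi'\rho$ and $\rho\wedge\rho=2\vartheta^1\vartheta^2(\partial a)^2$. Substitution in eq.~(\ref{L0}) gives
\[
{\cal L}_0\cong B\square a+\varphi W'(B)+\tfrac12\varphi'\chi\wedge\chi-\varphi\,\tau\wedge\chi-\varphi\,\tau\wedge\rho-\vartheta^1\vartheta^2\square\Omega .
\]
Since $\varphi\rho_\da=\vartheta^\alpha\partial_{\alpha\da}\Omega$, an integration by parts gives
\[
-\varphi\,\tau\wedge\rho\cong\Omega\big(\tau\wedge\tau+\square\vartheta^1\,\vartheta^2+\vartheta^1\square\vartheta^2\big).
\]
The last two terms of ${\cal L}_0$ therefore add up to $\Omega(\tau\wedge\tau-T)$. The fields $B$ and $\chi$ now have algebraic equations,
\begin{equation}\label{Bchi}
B=-\frac{\square a}{2g\varphi},\qquad\chi=\frac{\varphi}{\varphi'}\,\tau .
\end{equation}
Eliminating them leaves
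\begin{equation}\label{Leff}
{\cal L}_{\rm red}=-\frac{(\square a)^2}{4g\varphi}+f\varphi+\Big(\Omega-\frac{\varphi^2}{2\varphi'}\Big)\tau\wedge\tau-\Omega\,T .
\end{equation}

Let $I_{\rm red}$ be $I[\lambda]$ after the same eliminations. By the chain rule, $I[\lambda]=\cX\cS_0$ implies that $I_{\rm red}$ is the variation of $\int{\cal L}_{\rm red}$ under
\begin{equation}\label{rM}
\delta a=r(a),\qquad\delta\vartheta=M(a)\,\vartheta .
\end{equation}
Here $r$ is a polynomial and $M$ is a rational $2\times2$ matrix.

{\em Step 2}: The density of $I[\lambda]$ is $Q$-invariant, so it does not depend on undifferentiated $\vartheta$. We can evaluate it at $\vartheta=0$, where
\[
\psi=0,\quad \partial\psi=\varphi\,\partial\vartheta,\quad \bpsi=\chi,\quad A=B,\quad \partial_k\partial_lA=\partial_k\partial_lB-\varphi T_{kl},
\]
and where $Q^2(AY)=FY+A\,Q^2Y$. Using eq.~(\ref{Bchi}), the part of the density of $I_{\rm red}$ that is bilinear in $\vartheta$ is
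\begin{equation}\label{Ifer}
\frac{\varphi^3h_3}{\varphi'^2}\,\tau\wedge\tau-\varphi^2t_3^{kl}T_{kl}+\frac{\varphi^3}{\varphi'}\big(t_4^{\alpha\beta\da\db}\Theta_{\alpha\beta\da}\tau_\db+u^{\alpha\beta}\Theta_{\alpha\beta}\wedge\tau\big)+\varphi^3c_1^{\alpha\beta\gamma\delta}\Theta_{\alpha\beta}\wedge\Theta_{\gamma\delta}.
\end{equation}

{\em Step 3}: The matrix $M$ is constant. Indeed, $I_{\rm red}$ and the variation due to $r$ are invariant under $\vartheta\to\vartheta+\xi$ with constant $\xi$. The variation due to $M$ must then be invariant too. This says that $M(a)\xi$ solves the linear field equation of $\vartheta$ for every function $a(x)$. Since $\tau\wedge\tau\cong T$, the second-derivative part of that equation is a nonzero multiple of $(\varphi^2/\varphi')\square\vartheta$. The coefficient of $\square a$ then gives $M'=0$.

We write $M=M_0{\bf 1}+M_1$ with $M_1$ traceless. The quantities $r$ and $M_0$ contribute only to spin $(0,0)$, and $M_1$ only to spin $(1,0)$.

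{\em Step 4}: A density $H^{kl}_{\alpha\beta}(a)\,\partial_k\vartheta^\alpha\partial_l\vartheta^\beta$ can be a total derivative only if $H$ is independent of $a$, as its Euler-Lagrange equation shows. We apply this to the difference between eq.~(\ref{Ifer}) and the variation of eq.~(\ref{Leff}). Recall that all coefficients in $O_N$ are polynomials, that $\varphi$ has degree two, and that $T_{kl}$ has nonzero $\Theta\Theta$ components of spins $(1,1)$ and $(0,0)$ by Step 4 of subsection~\ref{sec:red}.
\begin{itemize}
\item Spin $(2,0)$: $\varphi^3c_1$ is constant, so $c_1=0$.
\item Spin $(1,1)$: the $\Theta\Theta$ component shows that $\varphi^2t_3$ is constant, so $t_3=0$. Then $\varphi^3t_4$ is a constant multiple of $\varphi'$, so $t_4=0$.
\item Spin $(1,0)$: $M_1$ leaves $T$ invariant and changes $\tau\wedge\tau$ by a multiple of $M_1^{\alpha\beta}\Theta_{\alpha\beta}\wedge\tau$. Hence $\varphi^3u$ is a constant linear combination of $\varphi'$ and $\Omega\varphi'-\frac12\varphi^2$. These have degree at most four, so $u=0$.
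\item Spin $(0,0)$: the $\Theta\Theta$ component shows that $r\varphi+2M_0\Omega$ is constant. If $\bar f\ne0$, then $\Omega$ takes different values at the two zeros of $\varphi$, so $M_0=0$. In the massless model $M_0=0$ because it is a constant of dimension $3n>0$. In both cases $r\varphi$ is constant, so $r=0$. Then $\varphi^3h_3$ is a constant multiple of $\varphi'^2$, so $h_3=0$.
\end{itemize}

{\em Step 5}: Since $r=0$, the part of $I_{\rm red}$ without $\vartheta$ must vanish. With the coefficients of Step 4 set to zero, this means
\begin{equation}
fh_2\varphi+\frac{3h_1}{4g^2\varphi}(\square a)^2-\frac{\square a}{g}\Big(h_4(\partial a)^2+t_1^{kl}\partial_ka\,\partial_la+t_2^{kl}\partial_k\partial_la\Big)+P_N\cong0 .
\end{equation}
The term without derivatives gives $h_2=0$. The uniqueness statement of Appendix~\ref{app:P} then gives first $h_1=t_2=0$, next $h_4=t_1=c_2=c_3=0$, and finally $h_5=t_5=0$. This proves the independence.

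\subsection{Number of Couplings}

Subsections~\ref{sec:red} and \ref{sec:ind} show that the terms (\ref{coef}) with $n\ge1$ are a basis of the $\Lambda$-dependent part of $Q^2\cO+\cP$ modulo field redefinitions. A coefficient of degree $d\ge0$ contains $\lfloor d/2\rfloor+1$ monomials in $a$ and $\bar f$. In the massless model it contains one. Combining eq.~(\ref{degrees}) with eq.~(\ref{Lspins}) gives Table~\ref{tab:count}.

\begin{table}[ht]
\centering
\begin{tabular}{c|ccccc|c|c}
order & $(0,0)$ & $(1,1)$ & $(1,0)$ & $(2,0)$ & $(0,2)$ & total & massless\\ \hline
$\Lambda^2$ & $2\times7$ & $2\times5$ & $1\times1$ & $1\times2$ & $0$ & $27$ & $17$\\
$\Lambda^4$ & $2\times15$ & $3\times13$ & $1\times3$ & $3\times4$ & $1\times2$ & $86$ & $31$\\
$\Lambda^6$ & $2\times22$ & $2\times20$ & $1\times4$ & $1\times8$ & $0$ & $96$ & $21$\\
$\Lambda^8$ & $1\times30$ & $0$ & $0$ & $0$ & $0$ & $30$ & $4$\\ \hline
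all & & & & & & $239$ & $73$
\end{tabular}
\caption{Essential couplings. Each product is the number of tensors ${\cal T}(\Lambda)$ times the number of operators of that spin.}\label{tab:count}
\end{table}

\subsection{Renormalizable Action}\label{sec:ren}

We now take
\begin{equation}\label{final}
\cS[g,f,\lambda]=\cS_{\rm NC}+I[\lambda],
\end{equation}
with arbitrary couplings $\lambda$ of orders $n=1,\dots,4$. Let $\cS_R$ be this action plus all its counterterms. By subsection~\ref{sec:exact}, $\cS_R$ lies in $\cC$, with coefficients that are formal series in $\hbar$. We assign the degree $L+n$ to a term of order $\hbar^L\Lambda^{2n}$.

Suppose that, after admissible redefinitions, $\cS_R$ has been brought to the form
\begin{equation}
\cS[g_B,f_B,\lambda_B]+\Delta,\qquad\Delta\in Q^2\cO+\cP,
\end{equation}
where $\Delta$ starts at degree $N\geq1$. This holds for $N=1$ with the unrenormalized parameters. By subsection~\ref{sec:red}, the part of $\Delta$ of degree $N$ is $I[\delta\lambda]+\cY\cS_0$, with $\cY$ admissible and of degree $N$.

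Apply $\exp(-\cY)$ to the action. The result stays in $\cC$ by subsection~\ref{sec:redef}. The action differs from $\cS_0$ only in positive degree, so it changes by $-\cY\cS_0$ plus terms of degree greater than $N$. Next absorb the $n\ge1$ part of $\delta\lambda$ into $\lambda_B$, and the $n=0$ part into $g_B$ and $f_B$. The latter step alters the $\Lambda$-dependent terms only in degree greater than $N$. The new remainder starts at degree $N+1$, and induction gives our main result.

\medskip
\emph{The action (\ref{final}) is renormalizable at all loops and all orders of $\Lambda$. There are bare parameters $g_B$, $f_B$, $\lambda_B$ and a field redefinition $\Xi=1+O(\hbar)$ such that
\begin{equation}\label{result}
\cS_R=\cS[g_B,f_B,\lambda_B]\circ\Xi .
\end{equation}
The map $\Xi$ is local and polynomial at each order, and it commutes with $Q_\alpha$. The parameters $\bar g$, $\bar f$ and $\Lambda$ need no renormalization. The couplings $\lambda$ are essential, and their numbers are those of Table~\ref{tab:count}.}
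\medskip

At order $\Lambda^0$ the map $\Xi$ rescales $\Phi$ alone. The usual symmetric wave function renormalization differs from it by a constant rescaling $\Phi\to z\Phi$, $\Phi^+\to z^{-1}\Phi^+$.

\subsection{A Protected Coupling and an Unavoidable One}

\subsubsection{The spin $(2,0)$ antichiral vertex}

The last term of eq.~(\ref{SNC}) has a component of spin $(2,0)$. After an integration by parts it is the structure $c_2$ at order $\Lambda^2$, with a coefficient proportional to $\bar g$. We show that \emph{this vertex is not renormalized at any loop order}.

Consider the terms of order $\Lambda^2$ and spin $(2,0)$ in the induction above. The counterterms lie in $Q^2\cO$. So do the changes produced by redefinitions of the first kind and by shifts of $g_B$ and $f_B$. A redefinition of the second kind first exists at order $\Lambda^2$. There the field-dependent part of $K$ has dimension $5$, so it is $\partial_k\partial_l\partial_m\partial_na$, which has no component of spin $(2,0)$.

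It remains to check that the reduction of $Q^2\cO$ produces no $c_2$. Elements of $\cP$ arise in only two places in subsection~\ref{sec:red}. One is the term $AK$ of Step 3, which has just been excluded. The other is Step 1, from monomials with two $\bpsi$'s and two derivatives. These have only two undotted indices and cannot carry spin $(2,0)$. Hence the bare and renormalized values of $c_2$ agree at order $\Lambda^2$. In particular, this coupling can be kept at its star-product value.

\subsubsection{The mass shell at one loop}

The divergences that led ref.~\cite{MW1} to enlarge $\cS_{\rm NC}$ were computed off shell, and some of them are redundant. We show that \emph{for $\bar m\neq0$ the action $\cS_{\rm NC}$ alone is not renormalizable, even up to field redefinitions}.

Undo the shifts of $A$ and $a$. The quadratic part of $\cS_{\rm NC}$ is then independent of $\Lambda$, so its mass shell is Lorentz invariant for all values of the parameters. Consider the Bosonic one-loop two-point functions of order $\Lambda^2$ and spin $(1,1)$. Tadpoles are scalars and do not contribute to them.

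The charge $w-\dim$ is conserved. It equals $1,-2,-1,2$ for $A,F,a,\bar F$, and $1,-1,\frac32$ for $m,\bar m,\Lambda$. Apart from their dependence on $m\bar m$, the bubbles with two, one and no chiral vertices carry the factors $\bar m^2$, $1$ and $m^2$. The first can therefore produce only $FA$, the second only $Fa$, and the third nothing.

We compute the first bubble after a Fourier transformation in $y$ and $\theta$. Let $(p,\pi)$ be the external supermomentum and $(k,\kappa)$ the loop supermomentum. The $\star$-product multiplies each vertex by $\cos\omega$, where $\omega$ is a nonzero constant times $\Lambda^{l\alpha}(p_l\kappa_\alpha-k_l\pi_\alpha)$. The propagator $\langle\Phi\Phi\rangle$ is proportional to $\bar m\,\delta^2(\theta-\theta')/(k^2+m\bar m)$, and its transform is independent of $\kappa$. The bubble is thus proportional to
\begin{equation}
g^2\bar m^2\int d^4k\,d^2\kappa\;\frac{\cos^2\omega}{(k^2+m\bar m)\big((k+p)^2+m\bar m\big)} .
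\end{equation}
At order $\Lambda^2$ the Berezin integral keeps only $(\Lambda^{l\alpha}p_l\kappa_\alpha)^2$, and yields a nonzero multiple of $\Lambda^{kl}p_kp_l$. The remaining integral diverges logarithmically.

The quadratic Lagrangian, including the divergences of spin $(1,1)$, is therefore
\begin{equation}
\bar F(F+\bar ma)+A\square a+mAF+b\,F\tilde\Lambda^{kl}\partial_k\partial_lA+F\,{\cal K}a .
\end{equation}
Here $\tilde\Lambda^{kl}$ is the traceless part of $\Lambda^{kl}$, $b$ is a nonzero multiple of $g^2\bar m^2/\epsilon$, and ${\cal K}$ is a differential operator. The field $\bar F$ imposes $F=-\bar ma$. The remaining matrix for $(A,a)$ has no $AA$ entry, so its determinant is proportional to
\begin{equation}
\big(\square-m\bar m-\bar m\,b\,\tilde\Lambda^{kl}\partial_k\partial_l\big)^2
\end{equation}
for any ${\cal K}$. A local redefinition multiplies the determinant by an invertible factor and cannot move its zeros. The mass shell thus has a divergent Lorentz-violating shift, which no renormalization of $\cS_{\rm NC}$ can cancel. In eq.~(\ref{final}) it is cancelled by the structure $t_3$.

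\section{Conclusion and Outlook}\label{sec:end}

The BFNC Wess-Zumino model is renormalized at all loops and all orders of $\Lambda$ by the fourteen structures in eqs.~(\ref{ON}) and (\ref{PN}), together with supersymmetric field redefinitions. This completes the explicit constructions of refs.~\cite{MW1,MW2,Wang} through the highest order $\Lambda^8$. It also shows that only $27$ couplings are needed at order $\Lambda^2$, one of which is protected. If one wants off-shell renormalization without nonlinear redefinitions, the larger class (\ref{class}) provides it.

The shortness of the list comes from the vanishing weight of $\Lambda$, and not from its nilpotency. Nilpotency only truncates the polynomials (\ref{coef}). Suppose the bilinears in $\Lambda$ are replaced by ordinary constant tensors of the same dimension and weight. Then the proof of eq.~(\ref{result}) still applies order by order, once the two structures of spin $(2,2)$ in Appendix~\ref{app:P} are added.

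We have proved that the couplings of Table~\ref{tab:count} are sufficient and independent. We have not proved that loops generate all the unprotected ones when one starts from $\cS_{\rm NC}$ alone. Deciding this requires their beta functions, for which the reduced Lagrangian (\ref{Leff}) may be a convenient starting point. It would also be interesting to apply the same weight to gauge theories on the BFNC superspace.

\newpage
\section*{Appendix}
\appendix
\numberwithin{equation}{section}

\section{Four-Derivative Functionals of One Scalar}\label{app:P}

We write $a_k=\partial_ka$ and $a_{kl}=\partial_k\partial_la$. All coefficients below are functions of $a$.

\subsection{Standard Form}

Every density with four derivatives is equivalent, up to a total derivative, to
\begin{equation}\label{ERZ}
E^{klmn}a_{kl}a_{mn}+R^{kmln}a_{kl}a_ma_n+Z^{klmn}a_ka_la_ma_n,
\end{equation}
where $E$ and $Z$ are totally symmetric and $R$ has the symmetries of a Riemann tensor.

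To see this, first remove third and fourth derivatives of $a$ by integrating by parts. Next, $h\,a_{kl}a_{mn}\cong-h\,a_k\partial_la_{mn}-h'a_ka_la_{mn}$, and the first term on the right is symmetric in $l,m,n$. So $E$ can be symmetrized at the cost of terms of the second type.

The coefficient of $a_{kl}a_ma_n$ lies in the $GL(4)$ representation $[2]\otimes[2]=[4]\oplus[3,1]\oplus[2,2]$. The expressions $\partial_k(a_la_ma_n)$ are linearly independent and span $[1]\otimes[3]=[4]\oplus[3,1]$. An integration by parts turns them into terms of the third type. What remains is $[2,2]$, the Riemann symmetry type. These steps preserve polynomial coefficients.

\subsection{Uniqueness}

If eq.~(\ref{ERZ}) is a total derivative, its Euler-Lagrange expression vanishes. The term with a fourth derivative is $2E^{klmn}\partial_k\partial_la_{mn}$, so $E=0$. At a point where $a_k=0$ the expression is then $-3R^{kmln}a_{kl}a_{mn}$, so $R=0$. The remaining term containing a second derivative is $-12Z^{klmn}a_{kl}a_ma_n$, so $Z=0$.

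For a symmetric tensor $S^{kl}$, the density $\square a\,S^{kl}a_{kl}$ has $E$ equal to the symmetrized product of $\eta$ and $S$. The density $\square a\,S^{kl}a_ka_l$ has $E=0$, and its $R$ is a nonzero multiple of
\begin{equation}\label{KN}
\eta^{kl}S^{mn}+\eta^{mn}S^{kl}-\eta^{kn}S^{ml}-\eta^{ml}S^{kn}.
\end{equation}
Each of these two products vanishes only for $S=0$, and eq.~(\ref{KN}) has no Weyl part. These are the facts used in Step 5 of subsection~\ref{sec:ind}.

\subsection{Reduction Modulo $\square a$}

The traces of $E$ give terms proportional to $\square a$, and its traceless part has spin $(2,2)$. The Weyl part of $R$ gives $c_2$ and $c_3$.

The rest of $R$ has the form (\ref{KN}). Apart from a multiple of $\square a$, it gives the two terms
\[
U_1=S^{kl}a_{kl}(\partial a)^2,\qquad U_2=S^{kl}a_ka_{lm}a^m .
\]
Up to terms of type $Z$ and multiples of $\square a$, the total derivatives $\partial^m(S^{kl}a_ka_la_m)$ and $\partial_k(S^{kl}a_l(\partial a)^2)$ equal $2U_2$ and $U_1+2U_2$. Hence both terms can be removed.

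Finally, $Z$ has spins $(2,2)$, $(1,1)$ and $(0,0)$. The last two give $t_5$ and $h_5$. This proves the statement used in Step 5 of subsection~\ref{sec:red}.

\section{BFNC Parameter Factors}\label{app:L}

The parameters $\Lambda^{k\alpha}$ transform as $\mathbb{C}^2\otimes V$. Here $\mathbb{C}^2$ carries the dotted spinor index, and $V={\bf 3}\oplus{\bf 1}$ carries the two undotted ones. As the parameters anticommute, the monomials of degree $p$ span
\begin{equation}
\textstyle\bigwedge^p(\mathbb{C}^2\otimes V)=\bigoplus_\nu\,\mathbb{S}_\nu\mathbb{C}^2\otimes\mathbb{S}_{\nu'}V ,
\end{equation}
where $\nu$ runs over the partitions of $p$, $\nu'$ is the conjugate partition, and $\mathbb{S}_\nu$ is the Schur functor~\cite{FH}.

For $p=2$, dotted spin $1$ is paired with $\bigwedge^2V=2\cdot{\bf 3}$. Dotted spin $0$ is paired with ${\rm Sym}^2V={\bf 5}\oplus{\bf 3}\oplus2\cdot{\bf 1}$.

For $p=4$, the dotted spins $2$, $1$ and $0$ are paired respectively with
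\[
\textstyle\bigwedge^4V={\bf 1},\qquad (V\otimes V^*)\ominus{\bf 1}={\bf 5}\oplus3\cdot{\bf 3}\oplus{\bf 1},\qquad {\rm Sym}^2\big(\bigwedge^2V\big)\ominus{\bf 1}=3\cdot{\bf 5}\oplus{\bf 3}\oplus2\cdot{\bf 1}.
\]
The case $p=6$ is dual to $p=2$, and $p=8$ is a singlet. Therefore
\begin{equation}\label{Lspins}
\begin{aligned}
\Lambda^2,\ \Lambda^6:&\quad 2(0,0)\oplus2(1,1)\oplus(1,0)\oplus(2,0),\\
\Lambda^4:&\quad 2(0,0)\oplus3(1,1)\oplus(1,0)\oplus3(2,0)\oplus(0,2)\oplus(0,1)\oplus(2,1),\\
\Lambda^8:&\quad(0,0).
\end{aligned}
\end{equation}
The dimensions are $28$, $70$ and $1$, as they must be, and spin $(2,2)$ does not occur. The tensors ${\cal T}(\Lambda)$ of eq.~(\ref{coef}) are the projections of the product of $2n$ parameters onto these summands.

For example, split $\Lambda$ into a triplet $\Lambda^i_\da$ and a singlet $\Lambda^0_\da$. The six tensors of order $\Lambda^2$ are then the following.
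\begin{itemize}
\item Spin $(0,0)$: $\Lambda^i\wedge\Lambda^i$ and $\Lambda^0\wedge\Lambda^0$.
\item Spin $(1,1)$: $\epsilon^{ijk}\Lambda^j_\da\Lambda^k_\db$ and $\Lambda^i_{(\da}\Lambda^0_{\db)}$.
\item Spin $(1,0)$: $\Lambda^i\wedge\Lambda^0$.
\item Spin $(2,0)$: the traceless part of $\Lambda^i\wedge\Lambda^j$.
\end{itemize}

\end{document}
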